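\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\p}{\partial}
\newcommand{\WF}{\mathrm{WF}}

\begin{document}

\title{Non-Perturbative Constraints on the Vacuum in de Sitter Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider interacting quantum field theory in de Sitter space of any dimension, without imposing an analyticity, Hadamard or spectrum condition on the state. We require a local stress tensor, which is the operator that gravity couples to. We show non-perturbatively that correlators are then smooth at spacelike separation. This excludes the $\alpha$-vacua, together with every interacting version of them that keeps an antipodal singularity. A global state that is stationary for one static observer turns out to be invariant under the whole de Sitter group. Such a state is either thermal at the Gibbons-Hawking temperature, or has localized excitations of arbitrarily negative energy. A lower bound on a single smeared energy density therefore forces the thermal property of the Bunch-Davies vacuum on correlators of every order and every integer spin.
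\end{abstract}
\maketitle

\section{Introduction}

Whether the symmetries of de Sitter space single out a vacuum is an old question. It bears on the initial conditions of inflation, where non-standard vacua have been proposed as models of trans-Planckian physics \cite{Dan}. For a free scalar, symmetry is not enough. Besides the Bunch-Davies, or Euclidean, state there is a family of invariant $\alpha$-vacua \cite{CT,Mot,All}.

These states run into trouble when interactions are added \cite{KKLSS,BM,EL,CHM}. Goldstein and Lowe \cite{GL} compared the two natural perturbative expansions. One has pinch singularities, and they left open whether a resummation could cure them. The other has a non-local action and stress tensor. From this they argued, by appeal to chronology protection, that only the Bunch-Davies state can be coupled to gravity. Brunetti, Fredenhagen and Hollands \cite{BFH} then showed that the normal-ordered stress tensor of a free field has infinite fluctuations in an $\alpha$-vacuum. More recently Miller \cite{Mil} has argued against interacting $\alpha$-vacua using the path integral. All of this work starts from a free field. It leaves room for an interacting theory to have unusual invariant states of its own, perhaps non-Gaussian or mixed, with a stress tensor not obtained by normal ordering.

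The axiomatic treatments do not close this gap, since they take the Euclidean character of the state as input. Bros, Epstein and Moschella \cite{BEM} assume analyticity of the correlators, and Borchers and Buchholz \cite{BB} assume thermality. Kay and Wald \cite{KW} derive thermality from stationarity and the Hadamard condition, but for free fields. For free fields the Hadamard condition is in turn tied to the stability of the energy \cite{SV,FV}, and Fewster and Verch \cite{FV} conjectured that this link extends to general quantum fields. Strohmaier \cite{Str} has shown that the existence of a stress tensor has other structural consequences, such as the time-slice property.

In this paper we show that the stress tensor constrains the state directly, at any coupling. The main tool is an estimate which says that a high-frequency wave packet of any field creates an approximate eigenstate of the local energy and momentum. It follows that correlators have no antipodal singularities, whatever the sign of the energy. It also follows that a singularity of the wrong frequency produces ghosts, so that a lower bound on the energy implies the Hadamard frequency condition for interacting fields. A separate argument shows that the symmetry group of the state is either compact or the whole de Sitter group. We then adapt the familiar continuation around the horizon to convert these facts into thermality. The combined result is stated in section \ref{sub:vacua}.

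\section{Free propagator}

We first fix conventions and recall what distinguishes the free vacua. De Sitter space of dimension $d\geq2$ is the hyperboloid $x\cdot x=1$ in $\mathbb{R}^{1,d}$, with mostly plus signature and $H=1$. Its connected isometry group is $G=SO_0(1,d)$. The antipode of $x$ is $\bar x=-x$, and two points are spacelike separated when $Z=x\cdot x'<1$.

In terms of the Euclidean Wightman function $G^E$, that of an $\alpha$-vacuum is \cite{All,GL}
\begin{equation}
G^\alpha(x,x')=\frac{G^E(x,x')+|e^\alpha|^2G^E(x',x)+e^\alpha G^E(\bar x,x')+e^{\alpha^*}G^E(x,\bar x')}{1-|e^\alpha|^2}~.\label{eq:alpha}
\end{equation}
There are two new features. The last two terms are singular at $Z=-1$, where the points are spacelike separated. The second term is singular on the ordinary light cone, but with the wrong sign of the frequency.

Both features can be described without a mode expansion by using the wave front set \cite{Hor,SVW}. Let $\Psi$ be a distribution with values in $\mathbb{C}$ or in a Hilbert space, and let $y$ be local coordinates. A non-zero covector $p$ at $x$ lies outside $\WF(\Psi)$ if, for some cutoff $\chi$ with $\chi(x)\neq0$, the norm $\|\Psi(\chi e^{-iq\cdot y})\|$ decays faster than any power for $q$ in a cone around $p$. For tensors this is required of each component. The definition is independent of the coordinates, and $\Psi$ is smooth where $\WF(\Psi)$ is empty. Let $V^+$ be the set of covectors with $p(\xi)\geq0$ for all future timelike $\xi$. For a free field in a state with vector $\Omega$, the Hadamard condition is equivalent to \cite{Rad,SVW}
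\begin{equation}
\WF(\phi\,\Omega)\subset V^+~.\label{eq:had}
\end{equation}
This condition makes sense for interacting fields as well.

Finally, set $u=x^0-x^1$ and $v=x^0+x^1$. The static patch $W=\{v>0>u\}$ is preserved by the boosts
\[
\Lambda(t):(u,v)\mapsto(e^{-t}u,e^tv)~,
\]
whose Killing field is $\kappa=v\p_v-u\p_u$. The reflection $j=\Lambda(i\pi)$ reverses $u$ and $v$, and maps $W$ to the opposite patch $W'$. Write $\alpha_t$ for the action of $\Lambda(t)$ on operators. A state $\omega$ is thermal at the Gibbons-Hawking temperature \cite{GH} if, for all $A,B$ localized in $W$, there is a bounded continuous function $F$ on $0\leq\mathrm{Im}\,z\leq2\pi$, analytic in the interior, with
\begin{equation}
F(t)=\omega(A\,\alpha_tB)~,\qquad F(t+2\pi i)=\omega((\alpha_tB)A)~.\label{eq:kms}
\end{equation}
Together with de Sitter invariance, this is the property that defines a Bunch-Davies vacuum in an interacting theory \cite{BEM,BB}.

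\section{Interacting Theory}

\subsection{Stress tensor\label{sub:stress}}

We allow any collection of Hermitian bosonic tensor fields $\phi$, elementary or composite. No action or field equation is needed. We use components in the embedding space, so test functions take values in a tensor representation $\rho$ of $G$ and transform as $(gf)(x)=\rho(g)f(g^{-1}x)$. The group acts on polynomials in the smeared fields by $\alpha_g\phi(f)=\phi(gf)$. The derivative of this action along a Killing field $\xi$ is denoted by $\delta_\xi$.

A state $\omega$ is a positive normalized functional on these polynomials. It determines a Hilbert space and a vector $\Omega$ with $\omega(A)=\langle\Omega,A\Omega\rangle$. All operator identities and bounds below are meant on the dense domain $\mathcal{D}$ of vectors $A\Omega$. We assume the following.
\begin{enumerate}
\item[(i)] The correlators are distributions, tempered in the embedding space as in \cite{BEM}.
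\item[(ii)] Fields commute at spacelike separation.
\item[(iii)] One of the fields is a symmetric tensor $T_{\mu\nu}$ whose charges generate the isometries. That is, for any Killing field $\xi$, and any smooth function $\tau$ of global time equal to $0$ at early times and $1$ at late times,
\begin{equation}
Q_\xi=-\int d^dx\sqrt{-g}\;T_{\mu\nu}\,\xi^\mu\nabla^\nu\tau\qquad\text{satisfies}\qquad i[Q_\xi,A]=\delta_\xi A~.\label{eq:charge}
\end{equation}
\end{enumerate}
The spatial sections are compact, so $Q_\xi$ is an ordinary smeared field. In particular all its moments in $\omega$ are finite. We do not assume that $\omega$ has any symmetry, or that the energy is positive.

We say that a Hermitian polynomial $Q$ \emph{generates} a vector field $\xi$ in an open set $O$ if
\begin{equation}
i[Q,\phi(f)]=\phi(-\xi^\mu\p_\mu f+bf)\label{eq:gen}
\end{equation}
for all fields and all $f$ supported in $O$. Here $b(x)$ is a smooth matrix that may depend on the field. The charge $Q_\xi$ generates $\xi$ everywhere.

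Localized generators are obtained in the usual way. Let $\tau$ vary only in a thin slab around a point $x$, and let $O$ be a small neighborhood of $x$. Insert in (\ref{eq:charge}) a cutoff equal to $1$ near the part of the slab causally related to $\overline O$. By (ii) the resulting operator still generates $\xi$ in $O$. Its support can be placed in any given neighborhood of $x$, and it commutes with all fields spacelike to that support.

If $\xi$ is future timelike at $x$, this operator is a smeared energy density. Instead of cutting $\xi$ off, we may also extend it to an everywhere timelike vector field. The generator is then a total energy.

\subsection{Wave packets\label{sub:packets}}

Let $O_1,\dots,O_n$ be small open sets. Suppose that in each $O_i$ the operator $Q$ either generates a nowhere vanishing vector field $\xi_i$, or commutes with the fields, in which case we put $\xi_i=0$. When $\xi_i\neq0$, choose coordinates in which $\xi_i=\p/\p y^0$. We also choose a frame for the tensor components that removes $b$ from (\ref{eq:gen}), by solving a linear equation along the flow lines. Then $[Q,\phi(f)]=\phi(i\p_0f)$ in $O_i$.

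Consider the product of wave packets
\[
A_p=\phi_1(\chi_1e^{-ip_1\cdot y})\cdots\phi_n(\chi_ne^{-ip_n\cdot y})~,
\]
with fixed amplitudes $\chi_i$ compactly supported in $O_i$. It obeys
\begin{equation}
[Q,A_p]=EA_p+DA_p~,\qquad E=\sum_ip_i(\xi_i)~.\label{eq:comm}
\end{equation}
Here $D$ acts by the Leibniz rule, replacing $\chi_i$ by $i\p_0\chi_i$ in the factors with $\xi_i\neq0$. Thus $DA_p$ is a sum of products of the same kind, with the same $p$.

We will show that for every $k\geq0$
\begin{equation}
\|(Q-E)^kA_p\Omega\|\leq C_k(1+|p|)^N~,\qquad\text{with $N$ independent of $k$.}\label{eq:key}
\end{equation}
The independence of $k$ is the essential point. It is not immediate, because the left side involves correlators with $2k$ stress tensors, whose order as distributions may grow with $k$.

Equation (\ref{eq:comm}) reads $(Q-E)A_p=A_pQ+DA_p$, and iterating it gives
\begin{equation}
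(Q-E)^kA_p\Omega=\sum_{m=0}^k\binom km(D^{k-m}A_p)\,Q^m\Omega~.\label{eq:iter}
\end{equation}
Let $B$ be one of the operators $D^{k-m}A_p$. Commuting the factors of $Q$ to the left,
\begin{equation}
\|BQ^m\Omega\|^2=\sum_{l=0}^m(-1)^l\binom ml\big\langle Q^{2m-l}\Omega,\ \mathrm{ad}_Q^l(B^\dagger B)\,\Omega\big\rangle~.\label{eq:left}
\end{equation}
For any two operators $B,B'$ obeying (\ref{eq:comm}) with the same $E$, the large frequency cancels:
\[
[Q,B^\dagger B']=B^\dagger DB'-(DB)^\dagger B'~.
\]
Hence $\mathrm{ad}_Q^l(B^\dagger B)$ is a combination of the operators $(D^rB)^\dagger D^sB$, with coefficients independent of $p$.

The squared norm of $(D^rB)^\dagger D^sB\,\Omega$ is a $4n$-point function of the fields $\phi_i$, smeared over a fixed compact set. On that set this distribution has a finite order. Differentiating the amplitudes changes the constant in the resulting bound, but not the power of $|p|$. The vectors $Q^{2m-l}\Omega$ do not depend on $p$. Applying the Schwarz inequality to (\ref{eq:left}) and inserting the result in (\ref{eq:iter}) proves (\ref{eq:key}).

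\subsection{Antipodal singularities\label{sub:anti}}

Take mutually spacelike points $x_1,\dots,x_n$, and a Killing field $\xi$ that does not vanish at $x_1$. By section \ref{sub:stress} there is a $Q$ that generates $\xi$ near $x_1$ and commutes with the fields near the other points. In this case $E=p_1(\xi)$. Writing $E=Q-(Q-E)$, we have
\[
E^k\,\omega(A_p)=\sum_{m=0}^k(-1)^m\binom km\big\langle Q^{k-m}\Omega,\ (Q-E)^mA_p\Omega\big\rangle~.
\]
With (\ref{eq:key}) this gives, for every $k$,
\[
|p_1(\xi)|^k\,|\omega(A_p)|\leq C'_k(1+|p|)^N~.
\]
So $\omega(A_p)$ decays rapidly in any cone where $|p_1(\xi)|\geq c|p|$ with $c>0$. Every element of the wave front set of the $n$-point function over $(x_1,\dots,x_n)$ must therefore have $p_1(\xi)=0$. The Killing fields span the tangent space, so $p_1=0$. The same holds at the other points, and the wave front set is empty. We have shown:

\begin{quote}\emph{In any state obeying (i)--(iii), all correlation functions are smooth at mutually spacelike points.}\end{quote}

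In particular no two-point function can be singular at $Z=-1$, however weak the singularity. The non-local stress tensor found in \cite{GL} is therefore not an accident of the action chosen there. A positive, local completion of the $\alpha$-vacuum that keeps an antipodal singularity has no stress tensor at all in the sense of (iii).

\subsection{Negative frequencies\label{sub:neg}}

Interactions might damp the antipodal terms of (\ref{eq:alpha}) into smooth functions, so we must also understand the second term. Let $Q$ generate $\xi$ near $x$, and suppose that $\WF(\phi\,\Omega)$ contains a covector $p$ at $x$ with $p(\xi)<0$.

Take $n=1$, a cutoff that is non-zero at $x$, and a cone around $p$ in which $q(\xi)\leq-c|q|$. For some component of $\phi$, the norm $\|A_q\Omega\|$ fails to decay rapidly in this cone. There are thus an exponent $M$ and a sequence $q_l\to\infty$ in the cone with $\|A_{q_l}\Omega\|\geq|q_l|^{-M}$. Put
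\[
\psi_l=\frac{A_{q_l}\Omega}{\|A_{q_l}\Omega\|}~,\qquad E_l=q_l(\xi)\to-\infty~.
\]
By the Schwarz inequality the numbers $a_k=\|(Q-E_l)^k\psi_l\|$ satisfy $a_k^2\leq a_{k-1}a_{k+1}$. Since $a_0=1$, it follows that $a_1\leq a_k^{1/k}$. The estimate (\ref{eq:key}) bounds $a_k^{1/k}$ by a constant times $|q_l|^{(N+M)/k}$, and $k$ is arbitrary. Therefore
\begin{equation}
\|(Q-E_l)\psi_l\|\leq C_\epsilon|E_l|^\epsilon\quad\text{for every }\epsilon>0~,\qquad E_l\to-\infty~.\label{eq:ghost}
\end{equation}
For future timelike $\xi$ we call such a sequence a \emph{ghost}. Its members are created by a single field in an arbitrarily small region. Their energy is arbitrarily negative, and its spread grows more slowly than any power of that energy.

If $Q$ is bounded below there can be no ghost. In this case we can also say something about higher correlators. For a product of $n$ packets near $x$ with $E$ large and negative, the bound $Q\geq-C$ gives
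\[
(|E|-C)^k\|A_p\Omega\|\leq\|(Q-E)^kA_p\Omega\|~,
\]
so $\|A_p\Omega\|$ decays rapidly in cones where $E\leq-c|p|$. The same reasoning applies to the last few factors $A''$ of the product $A_p=A'A''$, because $|\omega(A_p)|\leq\|A'^\dagger\Omega\|\,\|A''\Omega\|$. To summarize:

\begin{quote}\emph{Let $Q$ generate a future timelike vector field $\xi$ near $x$. A covector at $x$ in $\WF(\phi\,\Omega)$ with $p(\xi)<0$ gives a ghost for $Q$. If $Q$ is bounded below there is no such covector, and near $x$ the wave front set of every $n$-point function obeys $\sum_{i\geq m}p_i(\xi)\geq0$ for each $m$.}\end{quote}

Imposing the lower bound for all points and timelike directions gives (\ref{eq:had}). On de Sitter space this establishes, for interacting fields, the link from energy inequalities to the microlocal spectrum condition anticipated in \cite{FV}.

\subsection{Stationary states\label{sub:stat}}

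Let $G_\omega\subset G$ be the closed subgroup that leaves $\omega$ invariant. For unitary representations, invariance of a vector under a boost implies invariance under $G$. This is the Mautner phenomenon \cite{Mau,BB}. We do not yet have a representation of $G$, but the stress tensor allows a similar argument.

For a Killing field $\xi$ define
\[
\|\xi\|_\omega=\sup\big\{|\omega(\delta_\xi A)|:\ \|A\Omega\|+\|A^\dagger\Omega\|\leq1\big\}~.
\]
By (\ref{eq:charge}), $\|\xi\|_\omega\leq\|Q_\xi\Omega\|<\infty$. This is therefore a seminorm on the Lie algebra, and it is continuous because the Lie algebra is finite dimensional. It is invariant under $\mathrm{Ad}(g)$ for $g\in G_\omega$. If $\|\xi\|_\omega=0$, then $\omega(\alpha_{\exp t\xi}A)$ has zero $t$-derivative for every $A$, so $\exp t\xi\in G_\omega$.

Suppose $G_\omega$ is not compact. It then contains a sequence $g_l=r_l\Lambda(t_l)r'_l$ with $t_l\to\infty$ and $r_l,r'_l\in SO(d)$, and we may assume $r_l\to r$. Let $\mathfrak{n}_\pm$ be the subalgebras of null rotations, on which $\mathrm{Ad}\,\Lambda(t)=e^{\pm t}$. For $\eta\in\mathfrak{n}_+$, invariance under $g_l$ gives
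\[
\|\mathrm{Ad}(r_l)\eta\|_\omega=e^{-t_l}\,\|\mathrm{Ad}(r_l')^{-1}\eta\|_\omega\to0~.
\]
After rotating the axes by $r$, the seminorm thus vanishes on $\mathfrak{n}_+$, and $\exp\mathfrak{n}_+\subset G_\omega$.

Now take $\eta\in\mathfrak{n}_+$ and $\xi\in\mathfrak{n}_-$ with $[\eta,\xi]=\kappa$. In
\[
\mathrm{Ad}(e^{s\eta})\,\xi=\xi+s\kappa+\tfrac12s^2[\eta,\kappa]
\]
the last term lies in $\mathfrak{n}_+$. Hence $\|\xi+s\kappa\|_\omega=\|\xi\|_\omega$ for all $s$, which forces $\|\kappa\|_\omega=0$. So the boosts belong to $G_\omega$. They rescale $\mathfrak{n}_-$ while preserving the seminorm, which must then vanish on $\mathfrak{n}_-$ too. Since $\mathfrak{n}_+$ and $\mathfrak{n}_-$ generate the Lie algebra, we conclude:

\begin{quote}\emph{The symmetry group of a state obeying (i)--(iii) is either compact or all of $G$.}\end{quote}

Stationarity for one static observer thus implies full invariance. So does invariance under one translation of the flat slicing, or under a single discrete dilatation. This agrees with the free field result that static patch thermal states at other temperatures are singular on the horizon \cite{ABDM}.

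\subsection{Continuation to imaginary time\label{sub:cont}}

In this subsection and the next, $\omega$ is invariant under $G$ and every field obeys (\ref{eq:had}). We follow the continuation around the horizon used in \cite{Unr,BW,KW,BEM}, with the Casimir operator taking the place of a free field equation.

Invariance gives a continuous unitary representation $U(g)A\Omega=\alpha_g(A)\Omega$. We write $U(\Lambda(t))=e^{itK}$ and $\Psi(f)=\phi(f)\Omega$. We will show that
\begin{equation}
e^{-\pi K}\Psi(f)=\Psi(jf)\qquad\text{for $f$ supported in $W$,}\label{eq:half}
\end{equation}
where $(jf)(x)=\rho(j)f(jx)$.

The quadratic Casimir operator is essentially self-adjoint on smooth vectors, and its closure commutes with $U(G)$ \cite{NS}. We can therefore diagonalize it together with $K$, and we call the spectral values $c$ and $\nu$. Choose a vector $e$ belonging to a single isotypic component of the group $SO(d-1)$ that fixes $u$ and $v$. Such vectors span a dense subspace.

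The spectral subspace generated by $e$ is a space $L^2(d\mu(c,\nu))$, and we project $\Psi(f)$ onto it. By the nuclear spectral theorem \cite{GV}, the projection is given by a measurable family of ordinary tensor-valued distributions $\psi=\psi_{c,\nu}$. For almost every $(c,\nu)$ these have the following properties.
\begin{itemize}
\item $\psi$ belongs to a single isotypic component of $SO(d-1)$.
\item $\psi(\Lambda(t)x)=e^{tL}\psi(x)$, where $L=i\nu-d\rho(\kappa)^T$.
\item $P\psi=c\psi$, where the Casimir operator $P$ is $\square$ plus first order terms. These terms are Killing fields multiplied by constant matrices, together with a constant matrix.
\item $\WF(\psi)\subset V^+$.
\end{itemize}
The first three follow by testing on a countable dense set of functions. For the last, take a cutoff $\chi$ and a cone $\Gamma$ in which $\Psi$ decays rapidly. Then
\[
\int d\mu\int_\Gamma d^dq\,(1+|q|)^m\,|\psi_{c,\nu}(\chi e^{-iq\cdot y})|^2<\infty
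\]
for all $m$, so the inner integrals are finite almost everywhere. Countably many pairs $(\chi,\Gamma)$ suffice to cover the complement of $V^+$.

In the region $uv>-1$ we use $u$, $v$ and angles on $S^{d-2}$ as coordinates. Then
\[
\square=-4\p_u\p_v-\Theta(\Theta+d-1)+\frac{\Delta_{S^{d-2}}}{1+uv}~,\qquad\Theta=u\p_u+v\p_v~.
\]
The angular dependence of $\psi$ lies in a finite-dimensional space, so we treat $\psi$ as a column of distributions in $u$ and $v$. (For $d=2$ the sphere consists of two points.) The coefficients of $P$ become matrices polynomial in $u$, $v$ and $(1+uv)^{\pm1/2}$.

For $v>0$, boost covariance gives $\psi=v^L\Phi(s)$ with $s=uv$. Evaluating $P\psi=c\psi$ at $v=1$, we find
\begin{equation}
s(1+s)\Phi''+a_1(s)\Phi'+a_0(s)\Phi=0~,\label{eq:ode}
\end{equation}
with matrices $a_0,a_1$ holomorphic for $|s|<1$. On the horizon $u=0$, $v>0$ we have $ds=v\,du$, and $-du\notin V^+$. Thus $\WF(\Phi)$ does not contain $-ds$ at $s=0$.

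This fixes how $\Phi$ crosses the horizon. By (\ref{eq:ode}), the column $Y=(\Phi,s\Phi')$ satisfies $sY'=\mathcal{M}(s)Y$ with $\mathcal{M}$ holomorphic at $0$. Such a system has a fundamental matrix $S_0(s)s^{R_0}$, where $R_0$ is constant and $S_0$ is meromorphic at $0$ and invertible for small $s\neq0$ \cite{CL}. For a large integer $m$ the matrix $S=s^mS_0^{-1}$ is holomorphic and obeys $sS'+S\mathcal{M}=RS$, with $R=R_0+m$. The distribution $\tilde Y=SY$ therefore solves
\[
s\tilde Y'=R\tilde Y~.
\]
It extends to a tempered solution on the real line, whose Fourier transform for $q<0$ is $|q|^{-1-R}w$ with a constant vector $w$.

Multiplying $\tilde Y$ by a cutoff equal to $1$ near the origin changes this transform only by a term that decays rapidly at large $|q|$, since high derivatives of the remainder are integrable. The wave front condition then forces $w=0$. So $\tilde Y$ is the boundary value of a function holomorphic in the upper half plane. It follows that $\Phi$ at small negative $s$ is the continuation of $\Phi$ at positive $s$ through $\mathrm{Im}\,s>0$.

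For $u>0$ we similarly have $\psi=u^{-L}\hat\Phi(s)$. Since $-dv\notin V^+$, the function $\hat\Phi$ also continues through $\mathrm{Im}\,s>0$. In the quadrant $u,v>0$ the two forms agree, so $\hat\Phi=s^L\Phi$ for $s>0$. Continuing gives $\hat\Phi=e^{i\pi L}|s|^L\Phi$ for small $s<0$. In other words,
\begin{equation}
\psi(jx)=e^{i\pi L}\psi(x)\label{eq:refl}
\end{equation}
for $x\in W$ with $|uv|$ small.

In $W$ and $W'$ the vector field $\kappa$ is timelike. The operator $P-c+\lambda(\kappa-L)^2$ annihilates $\psi$ and has analytic coefficients, and it is elliptic near any given point of these regions when $\lambda$ is large. Both sides of (\ref{eq:refl}) are therefore real analytic, and the equation holds throughout $W$.

Since $e^{i\pi L}=e^{-\pi\nu}(\rho(j)^T)^{-1}$, equation (\ref{eq:refl}) says that $\psi(jf)=e^{-\pi\nu}\psi(f)$. This holds almost everywhere for each choice of $e$. Hence (\ref{eq:half}) holds after projection onto any bounded part of the spectrum of $K$. Removing the projection shows that $\Psi(f)$ lies in the domain of $e^{-\pi K}$, and proves (\ref{eq:half}).

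\subsection{Thermal correlators\label{sub:thermal}}

Equation (\ref{eq:half}) concerns a single field, but locality extends it to all correlators. Let $A$ be any polynomial localized in $W$, and let $f$ be supported in $W$. With $\Pi$ the spectral measure of $K$,
\begin{align*}
\omega(A\,\alpha_t\phi(f))&=\int e^{i\nu t}\,m_1(d\nu)~,& m_1(d\nu)&=\langle A^\dagger\Omega,\Pi(d\nu)\Psi(f)\rangle~,\\
\omega((\alpha_t\phi(f))A)&=\int e^{i\nu t}\,m_2(d\nu)~,& m_2(d\nu)&=\langle\Psi(\bar f),\Pi(-d\nu)A\Omega\rangle~,
\end{align*}
where $\bar f$ is the complex conjugate of $f$. By (\ref{eq:half}), replacing $f$ by $jf$ multiplies $m_1$ by $e^{-\pi\nu}$ and $m_2$ by $e^{\pi\nu}$. After this replacement the two correlators are equal, because $jf$ is supported in $W'$. Therefore $m_2=e^{-2\pi\nu}m_1$.

For complex $z$ and $\sigma>0$ introduce
\[
\phi_z=\frac1{\sqrt{2\pi}\,\sigma}\int dt\,e^{-(t-z)^2/2\sigma^2}\,\alpha_t\phi(f)~.
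\]
By temperedness, products of boosted fields acting on $\Omega$ grow at most exponentially in the boost parameters. Products that include factors $\phi_z$ are thus well defined on $\Omega$, and are entire in $z$. The relation between the two measures becomes
\[
\omega(A\,\phi_{z+2\pi i})=\omega(\phi_zA)~.
\]
By integration it remains true when $A$ itself contains such factors.

Given $B=\phi_1(f_1)\cdots\phi_n(f_n)$ localized in $W$, put $B_z=\phi_{1,z}\cdots\phi_{n,z}$. Moving the factors to the left one at a time gives $\omega(AB_{z+2\pi i})=\omega(B_zA)$. The entire function $F_\sigma(z)=\omega(AB_z)$ is bounded on the strip, since $B_{z+t}\Omega=e^{itK}B_z\Omega$ for real $t$.

As $\sigma\to0$ we have $B_0\Omega\to B\Omega$ and $B_0^\dagger\Omega\to B^\dagger\Omega$ in norm. The two boundary values of $F_\sigma$ then converge uniformly to those in (\ref{eq:kms}). By the three lines theorem $F_\sigma$ converges uniformly on the whole strip, which proves (\ref{eq:kms}). De Sitter invariance carries the result to every static patch.

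\subsection{Allowed vacua\label{sub:vacua}}

We can now combine these results. Suppose $\omega$ has a non-compact symmetry group. By section \ref{sub:stat} it is invariant under $G$. If every field obeys (\ref{eq:had}), the state is thermal by sections \ref{sub:cont} and \ref{sub:thermal}.

Otherwise some $\WF(\phi\,\Omega)$ contains a covector that is negative on a future timelike vector. The wave front set is $G$-invariant, and $G$ acts transitively on the future unit timelike vectors at all points. So there is such a covector for every point and every future timelike direction, and section \ref{sub:neg} applies. This proves our main result.

\begin{quote}\emph{Let $\omega$ be a state on de Sitter space of dimension $d\geq2$ that obeys (i)--(iii) and is invariant under some non-compact closed subgroup of $G$. Then $\omega$ is de Sitter invariant, its correlators are smooth at mutually spacelike points, and one of the following holds.}

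\emph{(a) Every field obeys the Hadamard condition (\ref{eq:had}), and all correlators in every static patch are thermal at the Gibbons-Hawking temperature.}

\emph{(b) Every operator that generates a future timelike vector field, in any open region, has a ghost (\ref{eq:ghost}).}

\emph{In particular, (a) holds if a single such operator is bounded below.}\end{quote}

For a massive free field, case (a) is the Bunch-Davies state itself, by the uniqueness of the invariant Hadamard state \cite{KW,Kay}. The lower bound can be supplied by a quantum energy inequality. Such inequalities are known for the minimally coupled free scalar \cite{Few} and for unitary two-dimensional conformal field theories \cite{FH}. For interacting theories in four dimensions the bound remains a hypothesis, although the alternative between (a) and (b) does not depend on it.

Case (b) does occur, so it cannot be removed from the statement. Let $\phi_1$ be a free field in the Bunch-Davies state. Let $\phi_2$ be an independent copy with complex conjugate correlators, that is, a field whose action has the wrong sign. The difference of the two canonical stress tensors satisfies (iii). The field $\phi_1\cosh\beta+\phi_2\sinh\beta$, with $\tanh\beta=|e^\alpha|$, has the canonical commutator, and its two-point function is (\ref{eq:alpha}) with the antipodal terms deleted. Removing those terms thus allows a stress tensor to exist, but leaves the energy unbounded below.

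\section{Conclusions}

We have shown that the obstruction to coupling $\alpha$-vacua to gravity is not an artifact of perturbation theory. In any positive, local theory, an antipodal singularity is incompatible with a local stress tensor. If the antipodal singularities are absent, a stationary state is either thermal at the Gibbons-Hawking temperature or has ghosts. This answers the question about resummation raised in \cite{GL}, for any resummation that yields a positive local state with a stress tensor: it must either return to a vacuum of Bunch-Davies type or give up the stability of the energy. The argument needs neither a weak coupling expansion nor chronology protection.

The result has definite limits. It fixes the short-distance and thermal properties of the vacuum, but does not exclude several thermal vacua in different superselection sectors. Gravity enters only through the requirement that its source exist on the fixed background. Positivity is used throughout, so formal power series are not covered.

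For inflation, it is useful that sections \ref{sub:anti} and \ref{sub:neg} need only local generators and no symmetry of the state. They therefore apply to states defined on the inflationary patch alone. A trans-Planckian modification that keeps a local stress tensor must have antipodal correlations that fall faster than every power of the frequency. If the local energy is bounded below, the same is true of its negative frequency part. States with an explicit ultraviolet cutoff can satisfy these conditions. What they cannot do, as global states with a stable stress tensor, is remain stationary while departing from the Gibbons-Hawking thermal form.

\end{document}
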